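\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\para}[1]{\medskip\paragraph{\textbf{#1.}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
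\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[One player may mix]{One Player May Mix:\\ The Limits of Regularized Learning in Quantum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which equilibria of a quantum game can be reached by regularized learning. Earlier results suggest that only pure equilibria attract, and that learning in zero-sum games cycles. We show that both expectations fail on open sets of games, and we identify the rule that replaces them. In almost every two-player zero-sum quantum game, the ``follow the quantum regularized leader'' (FTQL) dynamics converge from every initial condition if and only if \emph{at least one} of the two equilibrium states is pure; the other may have full rank. The same holds for plain matrix multiplicative weights (MMW) with a small \emph{constant} step-size, without optimism or averaging. In continuous time, MMW approaches such a mixed equilibrium at the sharp rate $t^{-1/4}$. Finally, in almost every $N$-player game, constant-step MMW can converge with positive probability only to equilibria where \emph{at most one} player is mixed, and this bound is attained on open sets of general-sum games.
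\end{abstract}
\maketitle

\section{Introduction}

In a quantum game, each player sends a quantum state to a referee, who measures the states jointly and pays the players according to the outcome. The standard learning method for such games is the matrix multiplicative weights (MMW) algorithm, whose time averages approximate equilibrium in zero-sum games \cite{JW09}. The states that the players actually prepare are harder to describe, and what is known about them closely follows the theory of finite games.

That theory has two main lessons. Under regularized learning, mixed equilibria are not asymptotically stable \cite{FVGL20}. In zero-sum games with a fully mixed equilibrium, play cycles in continuous time \cite{MPP18} and moves away from equilibrium in discrete time \cite{BP18}. Both lessons have quantum counterparts. Jain, Piliouras and Sim \cite{JPS22} proved that continuous-time MMW is Poincar\'e recurrent in zero-sum games with a full-rank equilibrium. Lotidis, Mertikopoulos and Bambos \cite{LMB23,LMB23b} extended this to the whole FTQL family. They also proved that only pure equilibria satisfy their notion of consistent asymptotic stability, and read this as a ``purification'' principle for quantum learning. Work on last-iterate convergence in zero-sum games has accordingly turned to optimistic and otherwise modified methods \cite{SVX25,SVX26}.

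These results leave a wide gap. If the two players have different dimensions, then almost every zero-sum game has no full-rank equilibrium, and the recurrence theorems do not apply. Moreover, the stability notion of \cite{LMB23} also tests rank-deficient initial states, which MMW never generates. Two basic questions are therefore open:
\begin{center}\itshape
When does regularized learning converge in a zero-sum quantum game?\\
Can it converge, robustly, to a mixed state?
\end{center}

\para{Our contributions}
We answer both questions, and the answer depends on the \emph{number} of players who mix.
\begin{enumerate}
\item In almost every zero-sum game, every FTQL trajectory converges if at least one player's equilibrium state is pure. If both are mixed, the initial conditions with non-convergent trajectories are dense (Theorem~\ref{thm:ftql}). This holds for every regularizer.
\item In the first case, MMW converges globally for every small constant step-size $\gamma$, at rate $t^{-1/4+O(\gamma)}$. In continuous time, the exponent $1/4$ is exact whenever the equilibrium is mixed (Theorem~\ref{thm:rate}).
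\item In almost every $N$-player game, the limits that constant-step MMW reaches with positive probability have at most one mixed player (Theorem~\ref{thm:selection}).
\item The exception is robust. Every full-rank state is the limit of MMW in some game, and convergence to a mixed equilibrium survives small general-sum perturbations of that game (Theorem~\ref{thm:robust}).
\end{enumerate}
Thus \emph{regularized learning purifies all players but one}. The exception has no counterpart in generic finite zero-sum games, where the two equilibrium supports have the same size.

The mechanism is the rotation of eigenvectors, the non-commutative component of FTQL isolated in \cite{LMB23}. A player who is converging to a pure state tilts that state by an angle proportional to the time average of the opponent's error. Su, Vlatakis-Gkaragkounis and Xiong \cite{SVX26} recently used a tilt of this kind to show that \emph{optimistic} MMW can be slow at a pure equilibrium. We show that the tilt also acts as friction on the opponent, which is enough to make the unmodified method converge.

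\section{Preliminaries}

\para{Notation}
Player $i\in\{1,\dots,N\}$ has a register $\C^{d_i}$ with $d_i\ge2$. We identify a profile $A=(A_1,\dots,A_N)$ of matrices with the corresponding block-diagonal matrix. We write $\ip AB=\re\tr[A^\dag B]$, and $|A|$ for the Frobenius norm. A profile is \emph{scalar} if each block is a real multiple of the identity. The space of Hermitian profiles with traceless blocks is $\cT=\bigoplus_i\cT_i$, and $\Pi$ is the orthogonal projection onto $\cT$.

\para{Quantum games}
Player $i$ chooses a density matrix $X_i$, which is \emph{pure} if it has rank one and \emph{mixed} otherwise. The set of profiles is $\cX$. Payoffs are
\[
u_i(X)=\tr[R_i(X_1\otimes\dots\otimes X_N)]=\ip{X_i}{V_i(X)},
\]
where $R_i$ is Hermitian and the payoff gradient $V_i(X)$ does not depend on $X_i$. A game is \emph{zero-sum} if $N=2$ and $R_2=-R_1$. In that case $V$ is a linear map with $\ip{VA}{B}=-\ip{A}{VB}$. ``Almost every game'' refers to Lebesgue measure on $(R_1,\dots,R_N)$, and ``almost every zero-sum game'' to Lebesgue measure on $R_1$, with the dimensions fixed.

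\para{Nash equilibrium}
A profile $X^*\in\cX$ is a Nash equilibrium if and only if there is a \emph{slack} $S$ with
\begin{equation}\label{eq:NE}\tag{NE}
S\succeq0,\qquad SX^*=0,\qquad V(X^*)+S\ \text{scalar}.
\end{equation}
It is \emph{strictly complementary} if $\ker S=\im X^*$. Let $P$ be the projector onto $\im X^*$, let $P^\perp=I-P$, and let
\[
\cF=\{\zeta\in\cT:\zeta=P\zeta P\}
\]
be the space of directions within the face of $\cX$ that contains $X^*$. We write $\pi$ for the orthogonal projection onto $\cF$.

\begin{definition}
A zero-sum game is \emph{regular} if its equilibrium is unique and strictly complementary. A regular game is \emph{flat} if $\pi V\pi=0$, that is, if the payoff is constant over all profiles supported on $\im X^*$.
\end{definition}

If one player is pure at equilibrium, that player contributes nothing to $\cF$ and the game is flat. Generically, this is the only way to be flat.

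\begin{restatable}{proposition}{generic}\label{prop:generic}
Almost every zero-sum game is regular, and is flat if and only if at least one of $X_1^*,X_2^*$ is pure.
\end{restatable}

\section{Learning dynamics}

\para{Regularized learning}
Following \cite{LMB23}, a \emph{regularizer} is a function $h(X)=\sum_i\tr\theta_i(X_i)$, where each $\theta_i$ is continuous on $[0,1]$, of class $C^2$ on $(0,1]$, and has $\inf\theta_i''>0$. It may or may not be steep at $0$. The FTQL dynamics evolve a Hermitian \emph{score} profile $Y$ by
\begin{equation}\tag{FTQL}\label{eq:FTQL}
\dot Y=V(X),\qquad X=Q(Y)\coloneqq\argmax_{X'\in\cX}\{\ip Y{X'}-h(X')\}.
\end{equation}
Adding a scalar profile to $Y$ does not change $X$.

To treat continuous and discrete time together, fix $\gamma\ge0$. We put $\partial f=\dot f$ if $\gamma=0$, and $\partial f(t)=[f(t+\gamma)-f(t)]/\gamma$ for $t\in\{0,\gamma,2\gamma,\dots\}$ if $\gamma>0$. The entropic kernel $\theta_i(x)=x\log x$ then gives
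\begin{equation}\tag{MMW$_\gamma$}\label{eq:MMW}
\partial Y=V(X),\qquad X_i=\exp(Y_i)/\tr\exp(Y_i).
\end{equation}
For $\gamma>0$, this is the usual MMW algorithm with simultaneous updates and constant step-size $\gamma$. The derivative of its choice map at $Y$ depends only on $X=Q(Y)$. It acts blockwise by
\begin{equation}\label{eq:H}
H(X)A=\int_0^1X^sAX^{1-s}\,ds-\tr[XA]\,X .
\end{equation}
This operator is continuous on all of $\cX$. At $X^*$, it is positive definite on $\cF$ and vanishes on $\cF^\perp$.

Under either dynamics, \emph{every limit is a Nash equilibrium}. Indeed, if $X(t)\to\hat X$ then $Y(t)/t\to V(\hat X)$. Dividing $\ip Y{X'-X}\le h(X')-h(X)$ by $t$ gives $\ip{V(\hat X)}{X'-\hat X}\le0$ for all $X'\in\cX$.

\para{Friction from a pure opponent}
The next example shows the mechanism behind our results.

\begin{example}[Learning a full-rank state]\label{ex:main}
Fix a full-rank state $\rho$ for player 1, a unit vector $e\in\C^{d_2}$, and an injective real-linear map $\ell\colon\cT_1\to e^\perp$. Such a map exists if $d_1^2-1\le2(d_2-1)$, for instance for a qubit against a qutrit. Let
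\begin{equation}\label{eq:example}
u_2(X)=-u_1(X)=2\re\big[e^\dag X_2\,\ell(X_1-\rho)\big]-\tr[(I-ee^\dag)X_2].
\end{equation}
This is affine in each state, so it is a quantum game. If $X_1\ne\rho$, player 2 can earn a positive payoff. If $X_1=\rho$, the best payoff is $0$, and only $ee^\dag$ attains it. Against $ee^\dag$, every $X_1$ earns $0$. Hence $(\rho,ee^\dag)$ is the unique equilibrium, with $S=(0,I-ee^\dag)$, and the game is regular and flat.

Now linearize continuous-time MMW, informally. Put $Z=\int_0^t(X_1-\rho)$. The spectral gap of $Y_2$ grows like $t$, so its top eigenvector is close to $e+\ell Z/t$. Player 1's score error $q$ therefore satisfies $\dot q\approx-GZ/t$ with $G=2\ell^*\ell$, while $\dot Z\approx Hq$ with $H=H(\rho)$. This gives
\[
t\ddot q+\dot q+GHq\approx0 .
\]
The modes of this equation are Bessel functions of order zero in the variable $\sqrt t$. They oscillate with amplitude $t^{-1/4}$. \hfill$\lozenge$
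\end{example}

In the time variable $\sqrt t$, this is an oscillator with vanishing damping, of the kind studied in \cite{CEG09}. It is also reminiscent of the derivation of accelerated methods from two-player learning \cite{WA18}.

\section{Convergence in zero-sum games}

Our first theorem decides global convergence for every regular zero-sum game and every regularizer.

\begin{restatable}{theorem}{ftql}\label{thm:ftql}
Consider \eqref{eq:FTQL} in a regular zero-sum game with equilibrium $X^*$.
\begin{enumerate}
\item If the game is flat, then $X(t)\to X^*$ from every initial score.
\item If the game is not flat, then every ball of initial scores contains one from which $X(t)$ does not converge.
\end{enumerate}
\end{restatable}

For MMW, the convergence is quantitative and it survives discretization. We measure it by the Fenchel coupling \cite{MS16,LMB23}
\begin{equation}\label{eq:F}
F(Y)=h(X^*)+h^*(Y)-\ip Y{X^*},\qquad h^*(Y)=\max_{X\in\cX}\{\ip YX-h(X)\},
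\end{equation}
which for MMW is the quantum relative entropy of $X^*$ with respect to $Q(Y)$.

\begin{restatable}{theorem}{rate}\label{thm:rate}
For every flat regular zero-sum game there are $\gamma_0,C>0$ such that, for $0\le\gamma\le\gamma_0$, the trajectories of \eqref{eq:MMW} satisfy
\[
F(Y(t))=O(t^{-1/2+2C\gamma})\quad\text{and}\quad|X(t)-X^*|=O(t^{-1/4+C\gamma}),
\]
uniformly over bounded sets of initial scores. If $\gamma=0$ and some player is mixed at $X^*$, then
$\sup_{Y(0)\in\cB}|X(t)-X^*|=\Theta(t^{-1/4})$ for every ball $\cB$.
\end{restatable}

Two remarks are in order. First, $\gamma_0$ does not depend on the initial condition. A constant step is affordable because the oscillations slow down: their squared frequency is of order $1/t$, so discretization adds energy at relative rate $O(\gamma/t)$, while friction removes it at relative rate $1/(2t)$.

Second, there is no conflict with the statement in \cite[Theorem~2]{LMB23} that consistently asymptotically stable states are pure. In Example~\ref{ex:main}, the profiles $(X_1,ee^\dag)$ are rest points of the state dynamics on the boundary of $\cX$, so the equilibrium is not stable in that sense. However, none of these rest points is of the form $Q(Y)$ for MMW, and every trajectory that MMW does generate converges to the mixed equilibrium.

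\para{Proof sketch}
In continuous time, $F$ decreases at rate $D=\ip SX$, which measures the weight outside the equilibrium support. This does not directly control the error inside the face. In a flat game, we construct a cross term $W$ with $F\lesssim\partial W+tD$, up to a vanishing error. This \emph{virial inequality} says that error inside the face is always converted into dissipation, and it yields the upper bounds. For the lower bounds, we use the Hamiltonian structure of zero-sum learning \cite{Hof96,BP19} and Gromov's non-squeezing theorem, which was introduced to this area by Feng, Piliouras and Wang \cite{FPW24}. If the game is not flat, two conjugate coordinates would both have to shrink, which is impossible. If it is flat, each face coordinate is conjugate to an off-diagonal score of size $O(t^{1/4})$, so it cannot shrink faster than $t^{-1/4}$. The proofs are in Appendices~\ref{app:Fenchel}--\ref{app:rate}.

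\section{Equilibrium selection in general games}

We now turn to games with any number of players and arbitrary payoffs.

\begin{restatable}{theorem}{selection}\label{thm:selection}
The following holds in almost every $N$-player quantum game, and in almost every zero-sum game. For every $\gamma>0$ and almost every initial score, if \eqref{eq:MMW} converges, then its limit is a Nash equilibrium at which at most one player is mixed.
\end{restatable}

Together with Proposition~\ref{prop:generic} and Theorem~\ref{thm:rate}, this gives a complete dichotomy for zero-sum games.

\begin{corollary*}
In almost every zero-sum game, MMW with a small enough constant step-size converges from every initial score if at least one equilibrium state is pure, and from almost no initial score otherwise.
\end{corollary*}

Our last result shows that ``at most one'' cannot be improved to ``none'', and that this does not depend on the game being exactly zero-sum.

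\begin{restatable}{theorem}{robust}\label{thm:robust}
Let $d_1^2-1\le2(d_2-1)$ and let $\rho$ have full rank. The map $\ell$ in \eqref{eq:example} can be chosen so that the resulting game $\mathcal Q_0$ has the following properties, for some $\gamma_0,C>0$.
\begin{enumerate}
\item Every two-player game near $\mathcal Q_0$ has an equilibrium $X^*$ near $(\rho,ee^\dag)$, with $X_1^*$ of full rank and $X_2^*$ pure. If the game is zero-sum, it is regular and flat.
\item For every $\gamma\in[0,\gamma_0]$ and every bounded set $\cB$ of initial scores, $\mathcal Q_0$ has a neighborhood in the space of all two-player games on which every trajectory of \eqref{eq:MMW} from $\cB$ satisfies $|X(t)-X^*|=O(t^{-1/4+C\gamma})$.
\end{enumerate}
\end{restatable}

\para{Proof sketch}
At an equilibrium with two mixed players, the linearized dynamics have trace zero and are generically not nilpotent. A discrete step therefore expands some direction, and Theorem~\ref{thm:selection} follows from an invariant-cone argument in the spirit of \cite{LPP19}. For Theorem~\ref{thm:robust}, the Fenchel coupling is no longer a Lyapunov function. We replace it using a normal form for reversible systems \cite{Mos73}. The proofs are in Appendices~\ref{app:selection} and~\ref{app:robust}.

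\section{Concluding remarks}

The rotation of eigenvectors changes which equilibria can be learned. A player near a pure state keeps a fading record of the opponent's errors, and this can stabilize a mixed opponent without any change to the algorithm. Some questions remain. In continuous time, we prove non-convergence in non-flat games for a dense set of initial scores, but not for almost all of them. In general-sum games, Theorem~\ref{thm:selection} is only a necessary condition, and we do not classify which equilibria with one mixed player attract. Extending Theorem~\ref{thm:selection} to continuous time, or to other regularizers, is also open.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Generic games}\label{app:generic}

The argument of this appendix is a dimension count, as in the proof of generic strict complementarity for semidefinite programs \cite{AHO97}. For $X\in\cX$, define an operator on $\cT$ by
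\begin{equation}\label{eq:A}
A(X)=\Pi\circ V'(X)\circ H(X),
\end{equation}
where $V'$ is the derivative of $V$ and $H$ is given by \eqref{eq:H}.

\begin{lemma}\label{lem:generic}
In almost every $N$-player game, and in almost every zero-sum game, every equilibrium is strictly complementary, and every equilibrium $X$ with at least two mixed players has $\tr[A(X)^2]\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be either space of games and let $n=\dim\cT$. Fix ranks $r_i\ge1$ and $s_i\ge0$ with $r_i+s_i\le d_i$. Let $\mathcal M$ be the set of pairs $(X,S)$ of these ranks with $X\in\cX$, $S\succeq0$ and $SX=0$. The pair $(X_i,S_i)$ is smoothly parametrized by $X_i-S_i$, which is Hermitian with $r_i$ positive and $s_i$ negative eigenvalues. Such matrices form a manifold of dimension $d_i^2-(d_i-r_i-s_i)^2$. After imposing $\tr X_i=1$, we get
\[
\dim\mathcal M=n-\textstyle\sum_i(d_i-r_i-s_i)^2 .
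\]
For fixed $X$, the linear map $R\mapsto\Pi V(X)$ sends $\mathcal G$ onto $\cT$, as one sees from payoffs that are sums of one-player terms. Hence the triples $(R,X,S)$ satisfying \eqref{eq:NE} form an affine bundle $\mathcal I$ over $\mathcal M$, and
\[
\dim\mathcal I=\dim\mathcal G-\textstyle\sum_i(d_i-r_i-s_i)^2 .
\]
If $r_i+s_i<d_i$ for some $i$, the projection of $\mathcal I$ to $\mathcal G$ is null. There are finitely many rank patterns, so the first claim follows.

Now let $r_i,r_j\ge2$ with $i\ne j$, and fix $(X,S)\in\mathcal M$. Choose nonzero $a\in\cT_i$ and $b\in\cT_j$, supported on $\im X_i$ and $\im X_j$ respectively. Put $\tilde a=a-\ip a{X_i}I$ and $\tilde b=b-\ip b{X_j}I$. Add $s\,\tilde a\otimes\tilde b$ to $R_i$ and $s'\,\tilde a\otimes\tilde b$ to $R_j$, acting as the identity on the other registers, with $s'=-s$ in the zero-sum case. This does not change $V(X)$, so it stays in the fiber of $\mathcal I$. It adds $s\,a\ip b{H\,\cdot}$ to the $(i,j)$ block of $A(X)$ and $s'\,b\ip a{H\,\cdot}$ to the $(j,i)$ block. Hence $\tr[A(X)^2]$ gains the quadratic term $2ss'\ip a{Ha}\ip b{Hb}$, where both inner products are positive.

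Thus $\tr[A(X)^2]$ is a nonzero polynomial on each fiber. By Fubini's theorem, its zero set is null in $\mathcal I$. Since $\dim\mathcal I\le\dim\mathcal G$, the projection of this set to $\mathcal G$ is null.
\end{proof}

\generic*

\begin{proof}
Take a zero-sum game satisfying Lemma~\ref{lem:generic}. Its equilibria form a convex set, on which the slack is an affine function because the value of the game is constant. Suppose there are two distinct equilibria. Their midpoint is an equilibrium, so by strict complementarity they have the same supports, and so do their slacks. Along the line through them, the equations in \eqref{eq:NE} continue to hold. The line therefore consists of equilibria until $X$ or $S$ first loses rank, which must happen because $\cX$ is bounded. The equilibrium at that point is not strictly complementary, a contradiction. So the game is regular.

If it is flat, then $H(X^*)VH(X^*)=0$, so $A(X^*)^2=0$ and at most one player is mixed. The converse was noted before the statement.
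\end{proof}

\section{The Fenchel coupling and the virial inequality}\label{app:Fenchel}

In Appendices~\ref{app:Fenchel}--\ref{app:rate} we fix a regular zero-sum game. Positive constants $c,C$ depend only on the game and the regularizer, and may change from line to line. ``For large $t$'' allows a threshold that also depends on a bound for $|Y(0)|$.

We use the standard facts that $Q=\nabla h^*$ is Lipschitz and that $F(Y)\ge c|Q(Y)-X^*|^2$; see \cite[Lemma~A.1 and Proposition~A.1]{LMB23}. Let $\kappa A=P^\perp AP$ be the off-diagonal block of $A$. Let $Y^\circ$ equal $\theta'(X^*)$ on $\im X^*$ and $0$ on its complement. For a score $Y$ with $X=Q(Y)$, put
\begin{equation}\label{eq:coords}
\Delta=X-X^*,\quad\xi=\pi\Delta,\quad q=\pi(Y-Y^\circ),\quad w=\kappa Y,\quad D=\ip SX .
\end{equation}

\begin{lemma}\label{lem:inj}
If $\zeta\in\cF$ satisfies $\pi V\zeta=0$ and $\kappa V\zeta=0$, then $\zeta=0$. In particular, in a flat game, the map $\ell=\kappa V|_{\cF}$ is injective.
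\end{lemma}

\begin{proof}
Up to a scalar, $V\zeta$ is a matrix $B$ supported on $\im P^\perp$. Since $S$ is positive definite there, the pair $(X^*+\varepsilon\zeta,S-\varepsilon B)$ satisfies \eqref{eq:NE} for small $\varepsilon$. Uniqueness gives $\zeta=0$.
\end{proof}

If $X^*$ has full rank, the lemma says that $\Pi V$ is injective on $\cT$. Since it exchanges $\cT_1$ and $\cT_2$, we get $d_1=d_2$, as claimed in the introduction.

\begin{lemma}\label{lem:bounds}
Let $|Y|\le\Lambda$, where $\Lambda\ge1$. Then:
\begin{enumerate}
\item $|\kappa X|\le C\sqrt D$, and $\Delta-\xi=\kappa X+(\kappa X)^\dag+O(D)=O(\sqrt D)$.
\item $|q|\le C(\sqrt F+F)$ and $|w|^2\le C\Lambda F$.
\item $F\le\ip q\xi+C\sqrt{\Lambda DF}+C\Lambda D+\varepsilon(\Lambda)$, where $\varepsilon(\Lambda)\to0$ as $\Lambda\to\infty$. For the entropic regularizer, $\varepsilon(\Lambda)\le C\Lambda^{-1/2}$.
\end{enumerate}
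\end{lemma}

\begin{proof}
(1) Let $m_i=\tr[P_i^\perp X_i]$ and $r_i=\tr P_i$. Strict complementarity gives $m_i\le CD$. We have $|\kappa X_i|^2\le\tr[P_i^\perp X_i^2]\le m_i$, and
\[
X_i^*+\xi_i=P_iX_iP_i+(m_i/r_i)P_i .
\]
The claim follows. The last identity also shows that $X^*+\xi\in\cX$.

(2) For every $X'\in\cX$ we have $F\ge\ip Y{X'-X^*}-h(X')+h(X^*)$. First take $X'=X^*+sq/|q|$ with $0\le s\le c$. Along $\cF$, the function $h$ is $C^2$ near $X^*$, with gradient $\pi Y^\circ$. Hence $F\ge s|q|-Cs^2$, and optimizing over $s$ gives $F\ge c\min\{|q|,|q|^2\}$.

Next take $X'=e^BX^*e^{-B}$ with $B=s(w-w^\dag)$. Then $h(X')=h(X^*)$ and $X'-X^*=s(wX^*+X^*w^\dag)+O(s^2|w|^2)$. Therefore
\[
F\ge2s\tr[w^\dag wX^*]-Cs^2\Lambda|w|^2\ge(cs-Cs^2\Lambda)|w|^2 .
\]
Choosing $s$ to be a small multiple of $1/\Lambda$ gives the second bound.

(3) Let $\omega$ be the modulus of continuity of $h$ on $\cX$. By (1) and convexity,
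\[
h(X)\ge h(X^*+\xi)-\omega(C\sqrt D)\ge h(X^*)+\ip{Y^\circ}\xi-\omega(C\sqrt D).
\]
Since $F=\ip Y\Delta-h(X)+h(X^*)$, we get $F\le\ip q\xi+\ip Y{\Delta-\xi}+\omega(C\sqrt D)$. By (1) and (2), the middle term is at most $C\sqrt{\Lambda DF}+C\Lambda D$. Now put $\varepsilon(\Lambda)=\sup_{x\ge0}\{\omega(C\sqrt x)-\Lambda x\}$. This tends to $0$, because $\omega$ is bounded and $\omega(0^+)=0$. For the entropy, $\omega(x)\le Cx^{2/3}$, which gives the stated rate.
\end{proof}

\begin{remark*}
When $X^*$ is singular, $Q(Y)\to X^*$ does not imply $F(Y)\to0$. For the entropy, $X^*=\operatorname{diag}(1,0)$ and $Y=\big(\begin{smallmatrix}0&\sqrt t\\ \sqrt t&-t\end{smallmatrix}\big)$, we have $Q(Y)\to X^*$ but $F(Y)\to1$. This implication is asserted in \cite[Proposition~A.2]{LMB23}, and we do not use it.
\end{remark*}

We now follow a trajectory, with $0\le\gamma\le1$. After discarding scalars, the dynamics read
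\begin{equation}\label{eq:dyn}
\partial Y=-S+V\Delta .
\end{equation}
For large $t$ we thus have $|Y|\le Ct$ and $F\le Ct$. Lemma~\ref{lem:bounds} then gives
\begin{equation}\label{eq:qw}
|q|+|w|\le C\sqrt{tF}.
\end{equation}
Since $\nabla F=\Delta$, $V$ is skew and $\ip S{X^*}=0$, we also have
\begin{equation}\label{eq:dissip}
\dot F=-D\le0\qquad\text{if }\gamma=0 .
\end{equation}

Suppose that the game is flat. Equip the off-diagonal blocks with the inner product
\[
(w,w')_*=\re\tr[X^*w^\dag S^{-1}w'],
\]
where $S$ is inverted on $\im P^\perp$. By Lemma~\ref{lem:inj}, there is a unique $p\in\cF$ such that $\ell p$ is the orthogonal projection of $w$ onto $\im\ell$ for this inner product. The map $w\mapsto p$ is linear and is a left inverse of $\ell$. Our cross term is
\[
W=\ip qp .
\]

\begin{lemma}[Virial inequality]\label{lem:virial}
In a flat game, for large $t$,
\begin{equation}\label{eq:virial}
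F\le2\,\partial W+CtD+2\varepsilon(Ct).
\end{equation}
\end{lemma}

\begin{proof}
We have $\pi S=0$, $\kappa S=0$ and $\pi V\xi=0$. So \eqref{eq:dyn} and Lemma~\ref{lem:bounds}(1) give
\begin{equation}\label{eq:dqp}
\partial q=\pi V(\Delta-\xi)=O(\sqrt D),\qquad\partial p=\xi+O(\sqrt D).
\end{equation}
Also $|\partial p|\le C|\Delta|\le C\sqrt F$. By the product rule and \eqref{eq:qw},
\begin{equation}\label{eq:dW}
\partial W=\ip q{\partial p}+\ip{\partial q}p+\gamma\ip{\partial q}{\partial p}=\ip q\xi+O(\sqrt{tDF}).
\end{equation}
Substitute this into Lemma~\ref{lem:bounds}(3) with $\Lambda=Ct$, and use $C\sqrt{tDF}\le F/2+C^2tD/2$.
\end{proof}

\section{The dichotomy in continuous time}\label{app:ftql}

We use Gromov's non-squeezing theorem \cite{Gro85}: if a ball of radius $r$ in the standard symplectic space $\R^{2n}$ embeds symplectically into the cylinder $\{x_1^2+y_1^2\le R^2\}$, then $r\le R$. Below, $\osc_{\cB}$ denotes the supremum minus the infimum over initial scores in $\cB$.

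\begin{lemma}\label{lem:gromov}
Let $\cB$ be a closed ball of initial scores, and let $a,b\in\cT$ satisfy $\ip a{Vb}\ne0$. Then there is $c_{\cB}>0$ such that, under \eqref{eq:FTQL},
\[
\osc_{\cB}\ip a{Y(t)}\cdot\osc_{\cB}\ip b{Y(t)}\ge c_{\cB}\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $J$ be the skew operator $\Pi V$ on $\cT$, and let $\tilde Y=\Pi(Y+tS)$. By \eqref{eq:dyn},
\[
\tfrac d{dt}\tilde Y=J\nabla F(\tilde Y-tS).
\]
This is a time-dependent Hamiltonian system on each affine leaf $\tilde Y(0)+\im J$, for the constant symplectic form $(Ju,Jv)\mapsto\ip u{Jv}$, up to a sign convention. The functions $\ip a\cdot$ and $\ip b\cdot$ have the nonzero constant Poisson bracket $\pm\ip a{Jb}$. After rescaling $b$, they are therefore the first pair $(x_1,y_1)$ of a system of linear Darboux coordinates.

The set $\Pi\cB$ meets the leaf through its center in a set that contains a Darboux ball, of some radius $r>0$. Suppose that the two oscillations at time $t$ are smaller than $\alpha$ and $\beta$. Apply a translation and the symplectic scaling $(x_1,y_1)\mapsto(\lambda x_1,y_1/\lambda)$ with $\lambda^2=\beta/\alpha$. The image of the ball then lies in a cylinder with $R^2=\alpha\beta/2$. If $F$ is smooth, Gromov's theorem gives $\alpha\beta\ge2r^2$.

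In general $\nabla F$ is bounded and Lipschitz. Mollifying $F$ gives smooth Hamiltonian flows that converge uniformly on $[0,t]$, so the same bound holds.
\end{proof}

\ftql*

\begin{proof}
By \eqref{eq:dissip}, $F$ is non-increasing and $\int_0^\infty D\,dt<\infty$. Hence $q$ is bounded, $|w|=O(\sqrt t)$, and $\int_0^TtD\,dt=o(T)$.

(1) We have $W(T)=O(\sqrt T)$. Integrating \eqref{eq:virial} from a fixed large time $t_0$ gives
\[
(T-t_0)F(Y(T))\le\int_{t_0}^TF\,dt=o(T).
\]
Thus $F\to0$, and so $X(t)\to X^*$.

(2) Fix a closed ball $\cB$, and choose $a,b\in\cF$ with $\ip a{Vb}\ne0$. By Lemma~\ref{lem:gromov}, $\sup_{\cB}|q(t)|$ is bounded away from $0$. By Lemma~\ref{lem:bounds}(2), there is $\delta>0$ such that the set $\{Y(0)\in\cB:F(Y(t))\ge\delta\}$ is nonempty for every $t$. These sets are compact and decrease with $t$. So some trajectory from $\cB$ has $F\ge\delta$ at all times.

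Suppose that this trajectory converges. Its limit is an equilibrium, so it is $X^*$, and $\xi\to0$. Since $D$ is integrable, there are times $t_k\to\infty$ with $t_kD(t_k)\to0$. Along these times, Lemma~\ref{lem:bounds}(3) gives $F\to0$, a contradiction.
\end{proof}

\section{Rates and constant step-sizes}\label{app:rate}

\rate*

\begin{proof}
Let $0\le\gamma\le\gamma_0$, where $\gamma_0$ is small and will be fixed along the way. For $\gamma>0$, the integral $\int_0^t$ denotes the corresponding Riemann sum. Put $\Gamma=-S+V\Delta$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\partial F=-D+\gamma\int_0^1(1-s)\ip\Gamma{H(Q(Y+s\gamma\Gamma))\Gamma}\,ds .
\end{equation}
By Lemma~\ref{lem:inj}, a flat game has $S\ne0$. Let $\sigma$ be the smallest positive eigenvalue of $S$.

\para{Step 1: A spectral gap opens}
By \eqref{eq:taylor}, $\partial F\le-D+C\gamma_0$. Hence $F+\int_0^tD\le C\gamma_0t$ for large $t$. Put $Z=\int_0^t\Delta$, so that $Y+tS=Y(0)+VZ$. Then
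\begin{equation}\label{eq:Z}
|Z-\pi Z|\le C\int_0^t\sqrt D,\qquad\ell\pi Z=w-w(0)-\kappa V(Z-\pi Z).
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:qw} and the injectivity of $\ell$, we get $|Z|\le C\sqrt{\gamma_0}\,t$ for large $t$. For small $\gamma_0$, this implies $|Y+tS|\le\sigma t/8$. Lemma~\ref{lem:bounds}(2) also gives
\begin{equation}\label{eq:Wsmall}
|W|/t\le CF\big(t^{-1/2}+\sqrt{F/t}\big)\le C\sqrt{\gamma_0}\,F .
\end{equation}

Consider any score $Y'$ with $|Y'+tS|\le\sigma t/4$. In block $i$, it has $\tr P_i$ ``top'' eigenvalues in $[-\sigma t/4,\sigma t/4]$, and the remaining ``bottom'' eigenvalues are at most $-3\sigma t/4$. Let $\tilde P$ be the top spectral projector. The matrix $PY'P+P^\perp Y'P^\perp$ has the same separation, with top projector $P$. The Davis--Kahan theorem \cite{DK70} therefore gives
\begin{equation}\label{eq:DK}
|\tilde P-P|\le C|\kappa Y'|/t,\qquad\text{and moreover}\quad\tr[\tilde P^\perp Q(Y')]\le Ce^{-ct}.
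\end{equation}
Taking $Y'=Y$ and using \eqref{eq:qw}, we obtain
\begin{equation}\label{eq:Dup}
D\le CF/t+Ce^{-ct}.
\end{equation}

\para{Step 2: The discretization error}
Take $Y'=Y+s\gamma\Gamma$ with $s\in[0,1]$. Since $|\kappa\Gamma|\le C\sqrt F$, \eqref{eq:DK} gives $|\tilde P-P|^2\le CF/t$. By flatness, we may subtract a bounded scalar from $\Gamma$ so that $|P\Gamma P|\le C\sqrt D$. This does not affect \eqref{eq:taylor}. Then
\[
|\tilde P\Gamma\tilde P|^2\le C(D+F/t),\qquad|\tilde P^\perp\Gamma\tilde P|^2\le CF,\qquad|\Gamma|\le C .
\]
Work in an eigenbasis of $Y'$, where $Y'$ has eigenvalues $y_a$ and $Q(Y')$ has eigenvalues $x_a$. By \eqref{eq:H}, the quadratic form in \eqref{eq:taylor} is at most $\sum_{a,b}|\Gamma_{ab}|^2L_{ab}$, summed within each block, where
\[
L_{ab}=\int_0^1x_a^sx_b^{1-s}\,ds\le\min\big\{\max(x_a,x_b),\,|y_a-y_b|^{-1}\big\}.
\]
So $L_{ab}$ is at most $1$ for two top eigenvalues, $C/t$ for one top and one bottom, and $Ce^{-ct}$ for two bottom ones. With \eqref{eq:Dup}, this proves
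\begin{equation}\label{eq:dF}
\partial F\le-D+C\gamma F/t+Ce^{-ct}.
\end{equation}

\para{Step 3: A polynomial rate}
Put $E=F-\alpha W/t$, where $\alpha>0$ is small. By \eqref{eq:Wsmall}, $F/2\le E\le2F$. We have
\[
\partial(W/t)=\frac{\partial W}{t+\gamma}-\frac W{t(t+\gamma)} .
\]
Combining this with \eqref{eq:virial}, \eqref{eq:Wsmall} and \eqref{eq:dF} gives
\[
\partial E\le-(1-C\alpha)D-\big(\tfrac\alpha4-C\gamma_0-C\alpha\sqrt{\gamma_0}\big)\frac Ft+Ct^{-3/2}.
\]
Choose $\alpha$ with $C\alpha\le1$, and then take $\gamma_0$ small. We obtain $\partial E\le-cE/t+Ct^{-3/2}$, where we may assume $c<1/2$. Since $(t+\gamma)^\beta(1-\beta\gamma/t)\le t^\beta$ for $0\le\beta\le1$, the sequence or function $t^cE$ is bounded. Thus $F=O(t^{-c})$.

\para{Step 4: The exponent}
From now on, $O(\cdot)$ may depend on a bound for $|Y(0)|$. Write $\mathcal R=t^{-c}F+e^{-ct}$ and $H=H(X^*)$. By Step 3 and \eqref{eq:Dup}, $D=O(1/t)$. So \eqref{eq:Z} gives $Z=O(\sqrt t)$. After adding a scalar, the blocks of $Y$ along $P\oplus P^\perp$ are
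\[
Y=\begin{pmatrix}Y^\circ+q&w^\dag\\ w&-tS+O(\sqrt t)\end{pmatrix}.
\]
By \eqref{eq:DK}, the top eigenspace of $Y$ is the graph of a map $\Theta=O(|w|/t)$. Its invariance under $Y$ reads
\[
w+(-tS+O(\sqrt t))\Theta=\Theta(Y^\circ+q+w^\dag\Theta),
\]
so $\Theta=(tS)^{-1}w+O(|w|t^{-3/2})$. The isometry $U=\binom I\Theta(I+\Theta^\dag\Theta)^{-1/2}$ onto this eigenspace then satisfies
\[
\hat Y\coloneqq U^\dag YU=Y^\circ+q+w^\dag(tS)^{-1}w+O(F/\sqrt t).
\]
Up to $O(e^{-ct})$, we have $h^*(Y)=\sum_i\log\tr e^{\hat Y_i}$ and $X_i=U_ie^{\hat Y_i}U_i^\dag/\tr e^{\hat Y_i}$. Expand these around $\hat Y=Y^\circ$, and put $K=(w,w)_*/t=O(F)$. This gives
\begin{equation}\label{eq:expand}
\begin{aligned}
F&=K+\tfrac12\ip q{Hq}+O(\mathcal R),&\xi&=Hq+O(F+e^{-ct}),\\
tD&=K+O(\mathcal R),&\kappa X&=(tS)^{-1}wX^*+O(|w|t^{-1-c}+e^{-ct}).
\end{aligned}
\end{equation}

We now estimate the three terms of $\partial W$ in \eqref{eq:dW}. By \eqref{eq:dqp} and \eqref{eq:expand}, the first is $2(F-K)+O(\mathcal R)$ and the third is $O(\mathcal R)$. For the second, skew-symmetry, flatness and Lemma~\ref{lem:bounds}(1) give
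\begin{align*}
\ip{\partial q}p=-\ip{\Delta-\xi}{Vp}&=-2\ip{\kappa X}{\ell p}+O(D|p|)\\
&=-\tfrac2t(w,\ell p)_*+O(\mathcal R)\ge-2K-O(\mathcal R).
\end{align*}
The last inequality holds because $\ell p$ is an orthogonal projection of $w$. Hence $\partial W\ge2F-4K-O(\mathcal R)$.

Now take $E=F-W/(4t)$, which equals $F(1+O(t^{-1/2}))$. By \eqref{eq:dF}, the terms in $K$ cancel:
\[
\partial E\le-\frac Kt+\frac{C\gamma F}t-\frac{2F-4K}{4t}+O\Big(\frac{\mathcal R}t\Big)
\le-\Big(\frac12-C\gamma-O(t^{-c})\Big)\frac Et+O(e^{-ct}).
\]
Here $C$ is the constant of \eqref{eq:dF}, which depends only on the game. It follows as in Step 3 that $F=O(t^{-1/2+C\gamma})$. The bound on $|X-X^*|\le C\sqrt F$ follows.

\para{Step 5: The lower bound}
Let $\gamma=0$ and suppose that some player is mixed. Choose $a\in\cF\setminus\{0\}$ and put $b=\ell a+(\ell a)^\dag$. Then $\ip b{Va}=2|\ell a|^2\ne0$. On a closed ball $\cB$, Step 4 and \eqref{eq:qw} give $\ip bY=O(|w|)=O(t^{1/4})$. By Lemma~\ref{lem:gromov}, $\sup_{\cB}|q|$ is at least a constant times $t^{-1/4}$. Finally, $H$ is invertible on $\cF$, so \eqref{eq:expand} gives $|X-X^*|\ge|\xi|\ge c|q|-O(t^{-1/2})$.
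\end{proof}

\section{Equilibrium selection}\label{app:selection}

\selection*

\begin{proof}
Take a game satisfying Lemma~\ref{lem:generic}. Modulo scalars, \eqref{eq:MMW} iterates the map $T(Y)=Y+\gamma\Pi V(Q(Y))$ on $\cT$. Its derivative is $I+\gamma A(Q(Y))$, with $A$ as in \eqref{eq:A}.

\para{Step 1: Preimages of null sets are null}
The map $T$ is real-analytic. Its Jacobian determinant tends to $1$ as $Q(Y)$ approaches a pure profile, because $H$ vanishes there. So the determinant vanishes only on a null set, and $T$ is a local diffeomorphism elsewhere. The claim follows.

\para{Step 2: An expanding cone}
Let $\hat X$ be an equilibrium with at least two mixed players. The diagonal blocks of $A(\hat X)$ vanish, so its eigenvalues sum to zero. They are not all zero, since $\tr[A(\hat X)^2]\ne0$. Hence there is an eigenvalue $\mu\ne0$ with $\re\mu\ge0$, and $|1+\gamma\mu|>1$.

Put $L=I+\gamma A(\hat X)$. Split $\cT=E^u\oplus E^c$ into the spectral subspaces of $L$ for eigenvalues of modulus $>1$ and $\le1$. Choose norms on them for which $L$ expands $E^u$ by a factor of at least $\lambda_u$ and $E^c$ by at most $\lambda_c$, where $\lambda_u>\lambda_c>1$. Let $\|v\|=\max\{\|v^u\|,\|v^c\|\}$, and let $\mathcal K=\{v:\|v^u\|\ge\|v^c\|\}$.

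Since $\ker H(\hat X)\subseteq\ker A(\hat X)\subseteq E^c$, the cone $\mathcal K$ meets $\ker H(\hat X)$ only at $0$. So there are $\Lambda>\lambda>1$ and $c>0$ such that every $L'$ near $L$ and every $H'$ near $H(\hat X)$ satisfy
\begin{equation}\label{eq:cone}
L'v\in\mathcal K,\qquad\lambda\|v\|\le\|L'v\|\le\Lambda\|v\|,\qquad|H'v|\ge c\|v\|\qquad(v\in\mathcal K).
\end{equation}
The map $Q$ is Lipschitz, and $A$ and $H$ are continuous on $\cX$. We can therefore choose $\varepsilon>0$ with the following property. If $|Q(Y)-\hat X|\le\varepsilon$ and $\|Y'-Y\|\le\Lambda\varepsilon$, then \eqref{eq:cone} applies to the averages of the derivatives of $T$ and $Q$ along the segment $[Y,Y']$.

\para{Step 3: Trapped orbits form a null set}
Fix $0<\delta<\min\{\varepsilon,c\varepsilon/2\}$, and let
\[
\mathcal W=\{Y:|Q(T^nY)-\hat X|\le\delta\text{ for all }n\ge0\}.
\]
Suppose that $Y,Y'\in\mathcal W$ satisfy $0<\|Y-Y'\|\le\varepsilon$ and $Y-Y'\in\mathcal K$. By \eqref{eq:cone}, the differences $v_n=T^nY-T^nY'$ stay in $\mathcal K$ and grow until $\varepsilon<\|v_n\|\le\Lambda\varepsilon$. At that time,
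\[
2\delta\ge|Q(T^nY)-Q(T^nY')|\ge c\varepsilon,
\]
a contradiction. So $\mathcal W$ is locally contained in a Lipschitz graph over $E^c\ne\cT$, and it is null.

By Step 1, the initial scores whose orbits eventually stay within $\delta$ of $\hat X$ form a null set. Countably many of these open $\delta$-balls cover all equilibria with at least two mixed players. Since every limit is an equilibrium, the theorem follows.
\end{proof}

\section{General-sum perturbations}\label{app:robust}

\robust*

\begin{proof}
In a two-player game, $V_1$ is a linear function of $X_2$ and $V_2$ is a linear function of $X_1$. We write $H=H(X_1^*)$ on $\cT_1$.

\para{Step 1: The equilibrium persists}
For games near $\mathcal Q_0$ and $X_1$ near $\rho$, the top eigenvalue of $V_2(X_1)$ is simple. Its spectral projector $\beta(X_1)$ is smooth in $X_1$ and in the game. The equilibria near $(\rho,ee^\dag)$ are exactly the pairs $(X_1,\beta(X_1))$ with $\Pi V_1(\beta(X_1))=0$. At a solution, first-order perturbation theory shows that this equation has derivative $-G$, where
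\[
GZ=-\Pi V_1\big(S_2^{-1}\kappa V_2(Z)+\text{h.c.}\big),\qquad Z\in\cT_1,
\]
and ``h.c.'' denotes the Hermitian conjugate. For $\mathcal Q_0$ we have $G=2\ell^*\ell$, which is invertible.

The implicit function theorem now gives a locally unique, strictly complementary equilibrium in every nearby game. In a zero-sum game the equilibrium set is convex, so this equilibrium is unique. This proves (1).

Every positive definite operator on $\cT_1$ has the form $2\ell^*\ell$. We choose $\ell$ so that $GH$ has eigenvalues $\omega_j^2$, with the $\omega_j>0$ rationally independent. In all nearby games, the eigenvalues $\omega_j^2$ of $GH$ are then simple and positive, and
\begin{equation}\label{eq:nonres}
\textstyle\sum_jk_j\omega_j\ne0\quad\text{for all integer vectors }k\text{ with }0<\sum_j|k_j|\le4 .
\end{equation}
The estimates below are uniform over such games and over $Y(0)\in\cB$.

\para{Step 2: The reduced equation}
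Let $q=\Pi(Y_1-\log X_1^*)$. Then $X_1-X_1^*=\xi(q)$, where $\xi$ is analytic and $\xi(q)=Hq+O(|q|^2)$. Let $Z=\int_0^t\xi(q)$. Up to a scalar, $Y_2=Y_2(0)-tS_2+V_2(Z)$. If $Z=O(\sqrt t)$ and $t$ is large, then $X_2$ is exponentially close to the top spectral projector of $Y_2$. Expanding that projector gives
\[
\partial q=\Pi V_1(X_2-X_2^*)=-G(Z-Z_0)/t+O\big((1+|Z|^2)/t^2\big).
\]
Here $Z_0$ is a constant, linear in $Y_2(0)$, which absorbs the first-order contribution of $Y_2(0)$. Put $\zeta=(Z-Z_0)/\sqrt t$ and $z=(q,\zeta)$. For $|z|\le1$,
\begin{equation}\label{eq:reduced}
\partial z=\frac{f(z)}{\sqrt t}-\frac{(0,\zeta)}{2t}+O\Big(\frac{|z|^2}t+\frac{|z|}{t^{3/2}}+\frac1{t^2}\Big),\qquad f(q,\zeta)=(-G\zeta,\xi(q)).
\end{equation}
Let $v_j$ be eigenvectors of $GH$, and define coordinates by $q=\sum_jq_jv_j$ and $-G\zeta=\sum_j\omega_j\zeta_jv_j$. The linear part of $f$ is then $(q_j,\zeta_j)\mapsto(\omega_j\zeta_j,-\omega_jq_j)$.

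\para{Step 3: An approximate first integral}
We construct a polynomial $\Phi=\Phi_2+\Phi_3+\Phi_4$, with $\Phi_k$ homogeneous of degree $k$, such that
\begin{equation}\label{eq:Phi}
\Phi_2=\textstyle\sum_j(q_j^2+\zeta_j^2),\qquad f\cdot\nabla\Phi=O(|z|^5).
\end{equation}
Let $f_k$ be the part of $f$ of degree $k$, acting on polynomials as a derivation. Each $f_k$ exchanges polynomials that are even in $\zeta$ with those that are odd in $\zeta$. In the variables $z_j=q_j+\mathrm i\zeta_j$, the operator $f_1$ multiplies $z^\alpha\bar z^\beta$ by $-\mathrm i\sum_j(\alpha_j-\beta_j)\omega_j$. In particular, $f_1\Phi_2=0$.

By \eqref{eq:nonres}, $f_1$ is invertible on cubics. So $\Phi_3=-f_1^{-1}f_2\Phi_2$ is well defined, and it is even in $\zeta$. The quartic $f_3\Phi_2+f_2\Phi_3$ is then odd in $\zeta$. The reflection $\zeta\mapsto-\zeta$ fixes each monomial $z^\alpha\bar z^\alpha$, so none of them occurs in this quartic. By \eqref{eq:nonres}, we can solve $f_1\Phi_4=-f_3\Phi_2-f_2\Phi_3$. This proves \eqref{eq:Phi}, with $\Phi$ depending continuously on the game.

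\para{Step 4: A trapping region}
Put
\[
E=\Phi(z)+\frac1{2\sqrt t}\sum_j\frac{q_j\zeta_j}{\omega_j}=\Phi_2(z)\big(1+O(|z|+t^{-1/2})\big).
\]
To leading order, the damping term in \eqref{eq:reduced} contributes $-\sum_j\zeta_j^2/t$ to $\partial E$, and the cross term contributes $\sum_j(\zeta_j^2-q_j^2)/(2t)$. Discretization contributes $O(\gamma|\partial z|^2)$. Therefore
\[
\partial E\le-\frac{\Phi_2}{2t}+\frac{C\gamma|z|^2}t+O\Big(\frac{|z|^5}{\sqrt t}+\frac{|z|^3}t+\frac{|z|^2}{t^{3/2}}+\frac1{t^2}\Big),
\]
where $C$ does not depend on $\cB$. Fix $\delta>0$ so small that $\Phi_2/2\le E\le2\Phi_2$ for $|z|\le2\delta$ and large $t$. In the region $\Omega=\{(t,z):|z|\le\delta,\ E\le t^{-2/5}\}$ we have $z=O(t^{-1/5})$, so
\begin{equation}\label{eq:trap}
\partial E\le-\big(\tfrac12-C\gamma-O(t^{-1/10})\big)E/t+O(t^{-2}).
\end{equation}
Take $\gamma_0$ so small that $\frac12-C\gamma_0>\frac25$. Then \eqref{eq:trap} and $\partial z=O(t^{-1/2})$ show that a trajectory which is in $\Omega$ at a sufficiently large time stays there. Such a trajectory has $E=O(t^{-1/2+C\gamma})$. Since $X_1-X_1^*=O(|q|)$ and $X_2-X_2^*=O((1+|Z|)/t)$, it converges at the stated rate.

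It remains to enter $\Omega$. In the game $\mathcal Q_0$ itself, $w=w(0)+(\ell Z)e^\dag$. So Theorem~\ref{thm:rate} and Lemma~\ref{lem:bounds}(2) give $|z|^2=O(t^{-1/2+2C\gamma})$, which is $o(t^{-2/5})$ once $\gamma_0$ is small enough. Hence there is an arbitrarily large time $t_1$ at which all trajectories from the closure of $\cB$ satisfy $|z|\le\delta/2$ and $E\le\frac12t_1^{-2/5}$. By compactness and continuous dependence on the game, the trajectories from $\cB$ lie in $\Omega$ at time $t_1$ in every game close enough to $\mathcal Q_0$. This proves (2).
\end{proof}

\end{document}
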